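\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{Assumption}{Assumption}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\gap}{\operatorname{gap}}

\title[Lyapunov exponents from a time series]{Fit locally, multiply along the orbit: Consistent Estimation of Lyapunov Exponents from a Single Time Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The algorithm of Eckmann and Ruelle has been a standard way to compute Lyapunov exponents from a time series since 1985. It is known to return spurious exponents, and its convergence has been established only under restrictions on the invariant measure. We make it consistent by means of the regularization that Wu and Wu identified for locally linear embedding. Take any $C^2$ diffeomorphism, any ergodic measure and almost any orbit, observed through a $C^2$ embedding. As the orbit grows, the estimates accumulate only at true exponents or at $-\infty$, and every exponent that carries entropy is found. In particular, we recover all positive exponents of every SRB measure with their multiplicities, and both exponents of every measure of positive entropy on a surface. No mixing, no hyperbolicity and no knowledge of the intrinsic dimension are required.
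\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Lyapunov exponents are the basic quantitative measure of chaos. In an experiment the equations of motion are unknown, and the exponents have to be computed from one recorded orbit, usually after it has been embedded in a Euclidean space by delay coordinates \cite{Takens}. The available methods are of two kinds. Some follow the separation of nearby trajectories \cite{Wolf}. Others estimate the tangent maps, by local linear fits \cite{ER,EKRC,SS}, local polynomial fits \cite{BBA} or global regression \cite{MEGN,SL}, and multiply them along the orbit.

This paper concerns the local linear method, known as the Eckmann--Ruelle (ER) algorithm. In $\R^p$ it returns $p$ numbers, whereas the system has only $d<p$ exponents and $d$ is unknown. The surplus numbers are called \emph{spurious}, and more data do not remove them. Sauer, Tempkin and Yorke \cite{STY,TY} showed that they are produced by the curvature of the embedding. For a planar map with exponents $\lambda_1>0>\lambda_2$, reconstructed in $\R^5$, they found the additional values $2\lambda_1$, $\lambda_1+\lambda_2$ and $2\lambda_2$. Thus even the largest computed exponent can be wrong. The proposed remedies include time reversal \cite{Parlitz}, truncation of local singular values \cite{SP,DB} and covariant Lyapunov vectors \cite{KRY}, and they are supported mainly by experiments.

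Rigorous results are few. The closest is that of Mera and Mor\'an \cite{MM}. They prove that the algorithm, adapted to a submanifold of given dimension, approximates the exponents under regularity conditions on the measure which ensure that the local fits converge to the full tangent map. Ott and Yorke \cite{OY} and Bara\'nski, Gutman and \'Spiewak \cite{BGS} study when the exact reconstructed dynamics has the same exponents as the original one. To the best of our knowledge, the underlying question has remained open: \emph{can the Lyapunov exponents of an unknown smooth system be estimated consistently from one finite orbit, without spurious values and without conditions on the geometry of the measure or on its mixing?}

We answer this question affirmatively for all exponents that carry entropy (Theorem \ref{T:main}). The other exponents cannot be estimated in general (Section \ref{S:examples}). The key idea comes from the analysis of locally linear embedding (LLE) \cite{RS} by Wu and Wu \cite{WW}. In a ball of radius $\epsilon$, the normalized local covariance matrix has tangential eigenvalues of order $\epsilon^2$ and normal eigenvalues of order at most $\epsilon^4$. They showed that barycentric coordinates regularized at an order between these two are free of curvature to leading order. We regularize the ER fit in the same way.

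Three difficulties are absent from \cite{WW}. First, the measure is typically fractal, so its covariance matrix has no Taylor expansion and may have eigenvalues of every intermediate order. We show that the directions which survive the regularization are nevertheless transported by the tangent map. Second, a subspace can expand at a false rate over a finite time, and we show that this happens rarely. Third, the ergodic theorem has no rate, so it says nothing about the data in a shrinking ball. We replace it by a martingale argument along the unstable and stable manifolds.

Section \ref{S:review} reviews the ER algorithm and defines the regularized version. Section \ref{S:asymptotics} states the results, and Section \ref{S:examples} gives examples. Section \ref{S:relations} relates the argument to two neighboring topics, and Section \ref{S:conclusion} discusses its limits. Appendix \ref{A:perturbation} contains the perturbation theory for subspaces, Appendix \ref{A:lemmas} the technical lemmas, and Appendices \ref{A:visible}--\ref{A:main} the proofs of the main statements.

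We use the following notation. The orthogonal projection onto a subspace $S$ is $P_S$, and $\gap(S,S'):=\|P_S-P_{S'}\|$. The singular values of a matrix $A$ are $s_1(A)\ge s_2(A)\ge\cdots$, its Frobenius norm is $\|A\|_F$, and $\preceq$ is the order on symmetric matrices. Implied constants may depend on the system, the embedding and a bound for the data, but not on $n$. Table \ref{Tab} lists the recurring symbols.

\begin{table}[ht]
\caption{Recurring symbols.}\label{Tab}
\begin{tabular}{|l|l|}
\hline
Symbol & Meaning\\
\hline\hline
$M\subset\R^p$, $d$ & Embedded phase space and its dimension\\
$f$, $\mu$, $h$ & Diffeomorphism, ergodic measure and its entropy\\
$x_i$, $z_i$ & Orbit and its observation\\
$\lambda_j$, $E_j$, $d_j$ & Distinct exponents, Oseledets spaces, multiplicities\\
$\gamma_j$ & Partial dimensions of $\mu$\\
$F_j$, $q_j$ & Visible part of $E_j$ and its dimension\\
$\epsilon=e^{-a}$, $c=e^{-b}$ & Radius and regularizer\\
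$\ell$, $m$ & Logarithmic resolution and block length\\
\hline
\end{tabular}
\end{table}

\section{Review of the Eckmann--Ruelle algorithm and its regularization}\label{S:review}

Let $z_0,\ldots,z_n\in\R^p$ be the data. Fix a radius $\epsilon>0$, a regularizer $c>0$ and a block length $m\in\mathbb N$.

\begin{enumerate}
\item For $0\le i<n$, let $\mathcal N_i:=\{0\le t<n: |z_t-z_i|\le\epsilon\}$. Let $G_i$ and $G_i'$ be the matrices with columns $z_t-z_i$ and $z_{t+1}-z_{i+1}$ respectively, for $t\in\mathcal N_i$.
\item Fit the matrix
\begin{equation}\label{E:fit}
A_i:=G_i'G_i^\top\big(G_iG_i^\top+|\mathcal N_i|\,cI\big)^{-1}.
\end{equation}
\item For $0\le i\le n-m$, form the vector of multipliers
\begin{equation}\label{E:chi}
\chi:=\big(s_l(A_{i+m-1}\cdots A_{i+1}A_i)^{1/m}\big)_{l=1}^p\in[0,\infty)^p .
\end{equation}
\end{enumerate}

The classical algorithm takes $c=0$ and multiplies along the whole orbit. The fit (\ref{E:fit}) has a barycentric meaning. We have $A_iv=G_i'w$, where $w$ minimizes $|v-G_iw|^2+|\mathcal N_i|c|w|^2$. The entries of $w$, together with the weight $1-\sum_tw_t$ on $z_i$, are regularized barycentric coordinates of $z_i+v$. The point $z_{i+1}+A_iv$ has the same coordinates with respect to the successors of the neighbors. The effect of the regularizer is described by the following elementary bound.

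\begin{proposition}\label{P:fit}
Let $N=|\mathcal N_i|$ and $\hat C=N^{-1}G_iG_i^\top$. For every $J\in\R^{p\times p}$,
\[
\big\|A_i-J\hat C(\hat C+cI)^{-1}\big\|\le\frac{\|G_i'-JG_i\|_F}{2\sqrt{Nc}} .
\]
\end{proposition}

Indeed, the difference equals $(G_i'-JG_i)G_i^\top(G_iG_i^\top+NcI)^{-1}$, and $s/(s^2+Nc)\le 1/(2\sqrt{Nc})$ for all $s\geq0$.

\begin{remark}
Write $c=\epsilon^\rho$, so that $\rho$ is the regularization order of \cite{WW}. If $J$ is the tangent map and the data are exact, the right hand side is $O(\epsilon^{2-\rho/2})$. Hence the curvature is suppressed when $\rho<4$. If $\rho<2$, then $A_i\to0$ and the dynamics is suppressed as well.
\end{remark}

For a single pair $(\epsilon,c)$, an eigenvalue of $\hat C$ may lie near $c$. We therefore use a range of pairs, all with $\rho$ close to $3$, and take a vote. Fix $\ell\in\mathbb N$ and let
\[
\Omega_n:=\{(i,a,b)\in\mathbb Z^3:\ 0\le i\le n-m,\ \ 10\ell<a\le 11\ell,\ \ 30\ell<b\le31\ell\}.
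\]
Let $\chi(i,a,b)$ be the vector (\ref{E:chi}) for $\epsilon=e^{-a}$ and $c=e^{-b}$.

\begin{enumerate}
\setcounter{enumi}{3}
\item For each $\omega\in\Omega_n$, find the smallest closed ball centered at $\chi(\omega)$ that contains $\chi(\omega')$ for at least $2^{-p}|\Omega_n|$ triples $\omega'$. Let $\hat\chi_n$ be a center for which the radius is least. Output $\hat\lambda_{n,l}:=\log\hat\chi_{n,l}\in[-\infty,\infty)$ for $l=1,\ldots,p$.
\end{enumerate}

\section{Asymptotic behavior of the regularized algorithm}\label{S:asymptotics}

\subsection{Dynamical setup}\label{S:setup}

\begin{Assumption}\label{As:system}
The map $f$ is a $C^2$ diffeomorphism of a compact smooth manifold $M$ without boundary, of dimension $d\geq1$, and $\mu$ is an ergodic invariant Borel probability measure. The manifold is identified with its image under a $C^2$ embedding into $\R^p$.
\end{Assumption}

Note that $p\ge d+1\geq2$. For a scalar time series the embedding is a delay map, which is generically an embedding when $p\ge 2d+1$ \cite{Takens}. For $x\in M$ we write $x_t:=f^tx$, $t\in\mathbb Z$.

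\begin{Assumption}\label{As:data}
The integers $\ell=\ell_n$ and $m=m_n$ are deterministic, and
\[
m\to\infty,\qquad m=o(\ell),\qquad \ell\le\frac{\log n}{100p}\quad\text{for large }n.
\]
The data, which may depend on $n$, lie in a fixed bounded set. They satisfy $|z_t-x_t|\le e^{-20\ell}$ except for at most $\sqrt n$ indices $t$, which we call corrupted.
\end{Assumption}

The main case is that of exact data, $z_t=x_t$, with for instance $\ell=\lfloor\log n/(100p)\rfloor$ and $m=\lfloor\sqrt\ell\rfloor$. We say that a statement holds for \emph{most} triples if the proportion of $\Omega_n$ on which it fails tends to $0$ as $n\to\infty$.

Let $J(x)\in\R^{p\times p}$ act as $Df(x)$ on $T_xM$, and as any isometry from the normal space at $x$ onto the normal space at $fx$. Put $J^k(x):=J(x_{k-1})\cdots J(x_0)$. There is $K\ge2$ such that $f^{\pm1}$ are $K$-Lipschitz, $\|J(x)^{\pm1}\|\le K$, and
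\begin{equation}\label{E:taylor}
\dist(y-x,T_xM)\le K|y-x|^2,\qquad |fy-fx-J(x)(y-x)|\le K|y-x|^2
\end{equation}
for all $x,y\in M$. Iterating the second bound gives
\begin{equation}\label{E:taylork}
|f^ky-f^kx-J^k(x)(y-x)|\le K^{2k}|y-x|^2,\qquad k\ge0 .
\end{equation}

We recall the facts from smooth ergodic theory that we need. Let $\lambda_1>\cdots>\lambda_r$ be the distinct Lyapunov exponents, $T_xM=\bigoplus_jE_j(x)$ the Oseledets splitting, and $d_j=\dim E_j$. Fix an orthogonal splitting $\R^d=\bigoplus_jH_j$ with $\dim H_j=d_j$, and let $\Lambda$ act as $\lambda_j$ on $H_j$. Choose measurably linear maps $\Theta_x:\R^d\to T_xM$ that send each $H_j$ isometrically onto $E_j(x)$. Then $\Theta_{x,k}:=Df^k(x)\Theta_xe^{-k\Lambda}$ maps $H_j$ onto $E_j(x_k)$, and the Oseledets theorem says that for $\mu$-a.e.\ $x$,
\begin{equation}\label{E:oseledets}
\|\Theta_{x,k}^{\pm1}\|\le e^{o(|k|)}\qquad\text{as }k\to\pm\infty .
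\end{equation}
For $\lambda_j>0$, let
\[
W^j(x):=\big\{y\in M:\ |f^{-k}y-f^{-k}x|\le e^{-\lambda_jk+o(k)}\text{ as }k\to\infty\big\}.
\]
The following statements hold at $\mu$-a.e.\ $x$; see \cite{Pesin,Ruelle} and \cite[Sections 7 and 9]{LY}.

\begin{itemize}
\item[(F1)] $W^j(x)$ is an immersed manifold of class at least $C^{1,1}$, tangent at $x$ to $E_1(x)\oplus\cdots\oplus E_j(x)$. For each $\eta>0$ there is $C=C(x,\eta)$ such that $|f^{-k}y-f^{-k}x|\le Ce^{-(\lambda_j-\eta)k}|y-x|$ for all $k\ge0$ and all $y$ in a neighborhood of $x$ in $W^j(x)$.
\item[(F2)] There are measurable partitions $\xi_j$ such that the atom $\xi_j(x)$ lies in $W^j(x)$ and contains a neighborhood of $x$ in $W^j(x)$. Both $\xi_{j-1}$ and $f^{-1}\xi_j$ refine $\xi_j$, and $H_\mu(f^{-1}\xi_j\,|\,\xi_j)<\infty$. We denote the conditional measure of $\mu$ on $\xi_j(x)$ by $\mu^j_x$.
\item[(F3)] The measure $\mu^j_x$ is exact dimensional in the leaf, with a dimension $\delta_j$ that does not depend on $x$. With $\delta_0=0$, the numbers $\gamma_j:=\delta_j-\delta_{j-1}$ satisfy $0\le\gamma_j\le d_j$, and the entropy of $\mu$ is $h=\sum_{\lambda_j>0}\gamma_j\lambda_j$.
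\end{itemize}

For $\lambda_j<0$ the same objects are defined with $f^{-1}$ in place of $f$, so that $h=\sum_{\lambda_j<0}\gamma_j|\lambda_j|$. We say that a nonzero exponent \emph{carries entropy} if $\gamma_j>0$. The measure is \emph{SRB} if its conditional measures on unstable manifolds are absolutely continuous. By \cite{LY} this is equivalent to Pesin's formula $h=\sum_{\lambda_j>0}d_j\lambda_j$, and hence to $\gamma_j=d_j$ for all $\lambda_j>0$.

\subsection{Local covariance structure and the visible bundle}

For a triple $(i,a,b)$, let $C$ be the average of $(x_t-x_i)(x_t-x_i)^\top$ over all $0\le t<n$ with $|x_t-x_i|\le\epsilon$. The \emph{resolved space} $S=S(i,a,b)$ is the span of the eigenvectors of $C$ whose eigenvalues are at least $c$. For a unit normal vector $v$ at $x_i$, (\ref{E:taylor}) gives $c|P_Sv|^2\le v^\top Cv\le K^2\epsilon^4$. Therefore
\begin{equation}\label{E:tangent}
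\dist(u,T_{x_i}M)\le Ke^{-4\ell}\qquad\text{for every unit vector }u\in S .
\end{equation}

Unlike in the manifold setup of \cite{WW}, the resolved space need not fill the tangent space. We now identify directions that it must contain. Let $\lambda_j>0$, and put $\lambda_j':=\min\{2\lambda_j,\lambda_{j-1}\}$ with $\lambda_0:=\infty$. By Lemma \ref{L:linear}, for a.e.\ $x$ and every $y\in W^j(x)$ there is a unique $\pi_x(y)\in E_j(x)$ such that
\begin{equation}\label{E:pi}
|f^{-k}y-f^{-k}x-Df^{-k}(x)\pi_x(y)|\le e^{-\lambda_j'k+o(k)} .
\end{equation}
Let $F_j(x)\subset E_j(x)$ be the smallest linear subspace that contains $\pi_x(y)$ for $\mu^j_x$-a.e.\ $y$. For $\lambda_j<0$ define $F_j$ using $f^{-1}$, and for $\lambda_j=0$ put $F_j=\{0\}$. We call $\bigoplus_jF_j$ the \emph{visible bundle}.

\begin{proposition}\label{P:visible}
Under Assumption \ref{As:system}, $Df(x)F_j(x)=F_j(fx)$ a.e., and $q_j:=\dim F_j$ is a.e.\ constant. If $\lambda_j$ carries entropy, then $q_j\ge1$. If $\mu$ is SRB and $\lambda_j>0$, then $q_j=d_j$.
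\end{proposition}

The proof is given in Appendix \ref{A:visible}.

\subsection{Variance analysis}

An orbit of length $n$ could conceivably visit a small ball many times and still reveal only some of the directions in which $\mu$ extends there. The next theorem excludes this for the visible directions.

\begin{theorem}\label{T:variance}
Suppose Assumptions \ref{As:system} and \ref{As:data} hold. There is $\beta\in(0,1)$ such that for $\mu$-a.e.\ $x$ and most triples $(i,a,b)$,
\[
\dist\big(u,S(i,a,b)\big)\le e^{-\beta\ell}\qquad\text{for all $j$ and all unit vectors }u\in F_j(x_i).
\]
\end{theorem}

The proof is given in Appendix \ref{A:variance}. Note that the radius may be a negative power of $n$, although no rate of mixing is assumed.

\subsection{Bias analysis}

By Proposition \ref{P:fit}, the fitted matrix is roughly the tangent map composed with a projection. Projections that do not match from one step to the next would create new spurious exponents. The following theorem shows that they match over long stretches of time. It holds for every orbit.

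\begin{theorem}\label{T:bias}
Suppose Assumptions \ref{As:system} and \ref{As:data} hold. Let $L=L_n\in\mathbb N$ and $g=g_n$ satisfy $L\to\infty$, $L=o(g)$ and $g=o(\ell)$. For every $x\in M$ and most triples $(i,a,b)$, we have $i+2L\le n$ and, with $S=S(i,a,b)$,
\[
\big\|A_{i+k}-J(x_{i+k})P_{J^k(x_i)S}\big\|\le e^{-g/2}\qquad\text{for all }0\le k<2L .
\]
\end{theorem}

The proof is given in Appendix \ref{A:bias}.

\subsection{Convergence of the algorithm}

Call a vector in $\R^p$ \emph{admissible} if it has the form
\[
\big(\underbrace{e^{\lambda_1},\ldots,e^{\lambda_1}}_{p_1},\ \ldots,\ \underbrace{e^{\lambda_r},\ldots,e^{\lambda_r}}_{p_r},\ 0,\ldots,0\big)\qquad\text{with } q_j\le p_j\le d_j\text{ for all }j .
\]
Let $\mathcal A$ be the finite set of admissible vectors. An admissible vector contains no spurious exponent and overstates no multiplicity. By Proposition \ref{P:visible}, it contains every exponent that carries entropy.

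\begin{theorem}\label{T:main}
Suppose Assumptions \ref{As:system} and \ref{As:data} hold. For $\mu$-a.e.\ $x$ and every $\eta>0$, most triples $\omega$ satisfy $\dist(\chi(\omega),\mathcal A)\le\eta$. Moreover,
\[
\dist(\hat\chi_n,\mathcal A)\to0\qquad\text{as }n\to\infty .
\]
\end{theorem}

Let $\lambda_{(1)}\ge\cdots\ge\lambda_{(d)}$ be the exponents listed with multiplicity, and put $\lambda_{(l)}:=-\infty$ for $d<l\le p$. Write $\lambda^+:=\max\{\lambda,0\}$.

\begin{corollary}\label{C:main}
Under the same assumptions, the following hold for $\mu$-a.e.\ $x$.
\begin{enumerate}
\item If $\mu$ is SRB, then $\hat\lambda_{n,l}^+\to\lambda_{(l)}^+$ for every $l$, and $\sum_l\hat\lambda_{n,l}^+\to h$.
\item We have $\hat\lambda_{n,l}\to\lambda_{(l)}$ for every $l\le p$ in each of these cases:
\begin{itemize}
\item $d=2$ and $h>0$;
\item all exponents are simple and carry entropy;
\item $\mu$ is absolutely continuous and has no zero exponent.
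\end{itemize}
\end{enumerate}
If $\mu$ is SRB and has no zero exponent, then Theorem \ref{T:main} and these conclusions also hold for the exact orbits of a set of initial points of positive volume in $M$.
\end{corollary}

Both statements are proved in Appendix \ref{A:main}.

\section{Examples}\label{S:examples}

\subsection{Surfaces}
Take a hyperbolic automorphism of the $2$-torus with Lebesgue measure, or a H\'enon attractor with the SRB measure of \cite{BY}. In the latter case, extend the map from a neighborhood of the attractor to a diffeomorphism of the sphere. A reconstruction in $\R^5$ is the setting in which \cite{STY} finds three spurious exponents. By Corollary \ref{C:main}, our output converges to $(\lambda_1,\lambda_2,-\infty,-\infty,-\infty)$. The same holds for any ergodic measure of positive entropy on a horseshoe, however small its dimension.

\subsection{An exponent that no method can find}
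Given $(f,\mu)$, let $\varphi$ be a diffeomorphism of the circle with a fixed point $o$. Consider $f\times\varphi$ on $M\times S^1$, with the product of $\mu$ and the point mass at $o$. This system has the additional exponent $\log|\varphi'(o)|$, but its typical orbits do not depend on $\varphi$. Hence exponents that carry no entropy cannot be estimated in general. If $\mu$ is SRB and $|\varphi'(o)|<1$, the product measure is again SRB, so Corollary \ref{C:main}(1) cannot be extended to all negative exponents. If $\varphi'(o)=e^{\lambda_1}$, we see that exact multiplicities cannot be recovered for arbitrary measures.

\section{Relationship with two neighboring topics}\label{S:relations}

\subsection{Local principal component analysis}
The scaling of local singular values was used by Broomhead, Jones and King \cite{BJK} to estimate dimension, and their truncation was applied to tangent maps in \cite{SP,DB}. What we take from \cite{WW} is the rule that ties the regularizer to the radius, together with the analysis of the regularized inverse through the covariance matrix. This rule involves no estimate of a dimension. That matters here, because the dimension of the resolved space may vary along the orbit and with $n$.

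\subsection{Sampling without mixing}
Ornstein and Weiss \cite{OW} showed that the entropy of any ergodic process on a finite alphabet can be read from blocks of logarithmic length in a single sample. Theorem \ref{T:variance} is a geometric statement of the same kind. Its proof compares the orbit with an average of conditional measures through martingale differences, a device used by Hochman and Shmerkin \cite{HS}. We need it at a resolution that shrinks with $n$ (Lemma \ref{L:resample}). The map $\pi_x$ is a simple instance of nonstationary linearization, and is closely related to the coordinates on $W^j/W^{j-1}$ in \cite{LY}.

\section{Conclusions and Discussion}\label{S:conclusion}

With a regularization order near $3$, the ER algorithm returns no spurious exponent and misses no exponent that carries entropy. This holds for every ergodic measure of every $C^2$ diffeomorphism, with parameters that depend only on $n$ and $p$.

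Some limits of the result should be stated. We multiply over blocks, and make no claim about the product along the whole orbit. One point without neighbors makes that product zero, and Lyapunov exponents are in any case discontinuous under uniform perturbations of the matrices \cite{Bochi}. The theorem gives no rate of convergence. Its numerical constants were chosen to simplify the proofs and are not meant for practice. Noninvertible maps, observation noise of fixed size, and delay maps with self-intersections are left for future work.

\appendix

\section{Perturbation analysis of subspaces}\label{A:perturbation}

For subspaces of equal dimension, $\gap(S,S')$ is the largest distance from a unit vector of $S$ to $S'$. Consequently, for an invertible linear map $B$,
\begin{equation}\label{E:cond}
\gap(BS,BS')\le\|B\|\,\|B^{-1}\|\gap(S,S').
\end{equation}

\begin{lemma}\label{L:sandwich}
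Let $F\subset T$ and $S$ be subspaces of $\R^p$, and let $\eta<1/4$. Suppose that all unit vectors of $S$ are within $\eta$ of $T$, and all unit vectors of $F$ are within $\eta$ of $S$. Then there is a subspace $S'$ with $F\subset S'\subset T$, $\dim S'=\dim S$ and $\gap(S,S')\le3\eta$.
\end{lemma}

\begin{proof}
The space $S_1=P_TS$ has the dimension of $S$, and $\gap(S,S_1)\le\eta$. Unit vectors of $F$ are within $2\eta$ of $S_1$, so $P_{S_1}$ is injective on $F$. Hence $S_1\cap F^\perp$ has dimension $\dim S-\dim F$. The space $S'=F\oplus(S_1\cap F^\perp)$ satisfies $\gap(S',S_1)\le2\eta$.
\end{proof}

\begin{lemma}\label{L:flow}
There is $C_0$, depending only on $\Lambda$, with the following property. Let $S\subset\R^d$ be a subspace and $R\ge C_0$. For all but at most $C_0R$ integers $k$, there are subspaces $S_j$ with $S\cap H_j\subset S_j\subset H_j$ and
\[
\gap\Big(e^{k\Lambda}S,\ \bigoplus_jS_j\Big)\le C_0e^{-R}.
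\]
\end{lemma}

\begin{proof}
We may assume $S\neq\{0\}$. Let the columns of $X$ be a basis of $S$, let $P_t$ be the orthogonal projection onto $e^{t\Lambda}S$, and put $\phi(t)=\frac12\log\det(X^\top e^{2t\Lambda}X)$. Then $\phi'=\operatorname{tr}(\Lambda P_t)$ and $P_t'=(I-P_t)\Lambda P_t+P_t\Lambda(I-P_t)$. Therefore
\[
\phi''(t)=\|\Lambda P_t-P_t\Lambda\|_F^2 .
\]
By the Cauchy--Binet formula, $e^{2\phi(t)}=\sum_sc_se^{2st}$ with $c_s\ge0$, where $s$ runs over the distinct sums of $\dim S$ eigenvalues of $\Lambda$. Thus $\phi''(t)$ is twice the variance of $s$ under weights proportional to $c_se^{2st}$.

Two nonzero weights have ratio in $[e^{-2R},e^{2R}]$ only for $t$ in an interval of length $2R/|s-s'|$. Outside these finitely many intervals, one weight exceeds each of the others by the factor $e^{2R}$, so $\phi''(t)=O(e^{-2R})$. Since the $\lambda_j$ are distinct, $P_t$ is then within $O(e^{-R})$ of its block diagonal part $B$ for the splitting $\bigoplus_jH_j$. Rounding the eigenvalues of $B$ to $0$ or $1$ gives a block diagonal orthogonal projection within $O(e^{-R})$ of $P_t$. The vectors of $S\cap H_j$ are fixed by $P_t$, hence by $B$, and hence by this projection.
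\end{proof}

\section{Technical lemmas}\label{A:lemmas}

\begin{lemma}\label{L:average}
Let $0\le\phi_k\le1$ be measurable functions with $\phi_k\to0$ a.e. For a.e.\ $x$, we have $\sum_{0\le i<n}\phi_{k_n}(x_{i+s_n})=o(n)$ whenever $k_n\to\infty$ and $|s_n|=o(n)$.
\end{lemma}

\begin{proof}
Apply the ergodic theorem to $\sup_{k\ge k_0}\phi_k$, and let $k_0\to\infty$. The shift changes the sum by at most $|s_n|$.
\end{proof}

\begin{lemma}\label{L:linear}
Let $\lambda_j>0$, and put $W^0(x):=\{x\}$. For a.e.\ $x$ and every $y\in W^j(x)$, there is a unique $\pi_x(y)\in E_j(x)$ satisfying (\ref{E:pi}). It is measurable in $(x,y)$, and:
\begin{enumerate}
\item $\pi_{fx}(fy)=Df(x)\pi_x(y)$;
\item if $\pi_x(y)=0$, then $y\in W^{j-1}(x)$;
\item for $y$ near $x$ in $W^j(x)$, the vector $y-x-\pi_x(y)$ is within $C(x)|y-x|^2$ of $\bigoplus_{s<j}E_s(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\Delta_k=f^{-k}y-f^{-k}x$, and suppose that $|\Delta_k|\le e^{-\theta k+o(k)}$ for some $\theta>0$. Project $\Delta_k$ orthogonally onto $T_{x_{-k}}M$, and let $u_k\in\R^d$ be the image of this projection under $\Theta_{x,-k}^{-1}$. Taylor's formula for $f^{-1}$ and (\ref{E:oseledets}) give
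\[
u_{k+1}=e^{-\Lambda}u_k+\varrho_k,\qquad|\varrho_k|\le e^{o(k)}|\Delta_k|^2,
\]
where the factor $e^{o(k)}$ depends only on $x$. Hence the component in $H_s$ satisfies
\begin{equation}\label{E:series}
e^{\lambda_sk}u_k^s=u_0^s+\sum_{t<k}e^{\lambda_s(t+1)}\varrho_t^s .
\end{equation}
If $\lambda_s\ge2\theta$, this gives $|u^s_k|\le e^{-2\theta k+o(k)}$. If $\lambda_s<2\theta$, the right hand side converges to some $w_s$, and $|u_k^s-e^{-\lambda_sk}w_s|\le e^{-2\theta k+o(k)}$. The decay of $\Delta_k$ forces $w_s=0$ when $\lambda_s<\theta$. Using (\ref{E:taylor}) for the normal part of $\Delta_k$, we obtain
\begin{equation}\label{E:expansion}
\Big|\Delta_k-\sum_{\theta\le\lambda_s<2\theta}Df^{-k}(x)\Theta_xw_s\Big|\le e^{-2\theta k+o(k)} .
\end{equation}

Take $\theta=\lambda_j$ and $\pi_x(y)=\Theta_xw_j$. This is a limit of measurable functions, and (\ref{E:expansion}) gives (\ref{E:pi}). Nonzero vectors of $E_j(x)$ contract under $Df^{-k}$ at the exact rate $\lambda_j<\lambda_j'$. This gives uniqueness, and uniqueness gives (1).

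If $\pi_x(y)=0$, we may take $\theta=\lambda_j'>\lambda_j$. For any $\theta\in(\lambda_j,\lambda_{j-1})$, (\ref{E:expansion}) improves the decay rate from $\theta$ to $\min\{2\theta,\lambda_{j-1}\}$. Iteration proves (2) for $j\ge2$. For $j=1$ it gives arbitrarily fast exponential decay, and $|\Delta_k|\ge K^{-k}|y-x|$ forces $y=x$.

For (3), use (F1) with $\eta=\lambda_j/4$. Then (\ref{E:series}) gives $|w_j-u_0^j|\le C(x)|y-x|^2$. Since the leaf is $C^{1,1}$, the vector $y-x$ is also within $C(x)|y-x|^2$ of $\bigoplus_{s\le j}E_s(x)$. These two bounds give (3).
\end{proof}

The next lemma says that resampling each orbit point along a short piece of its leaf hardly changes the empirical measure, even at a resolution finer than the length of the piece.

\begin{lemma}\label{L:resample}
Let $\lambda_j>0$, $k=\lfloor12\ell/\lambda_j\rfloor$ and $\nu_i:=(f^{-k})_*\mu^j_{x_{i+k}}$. For $Z\subset M$, let $Z^+$ be its open $e^{-13\ell}$-neighborhood. For a.e.\ $x$, uniformly in $Z$,
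\[
\sum_{0\le i<n}\nu_i(Z^+)\ge\#\{0\le i<n:x_i\in Z\}-o(n).
\]
\end{lemma}

\begin{proof}
Draw $x$ from $\mu$, and let $\mathcal F_t$ be the $\sigma$-algebra of the partition $f^{-t}\xi_j$. By (F2), $\mathcal F_t$ increases with $t$. The conditional law of $x_i$ given $\mathcal F_{i+k}$ is $\nu_i$. Its conditional law given $\mathcal F_{i+2k}$ is $\nu_i':=(f^{-2k})_*\mu^j_{x_{i+2k}}$.

Partition $M$ into $O(e^{14d\ell})=O(n^{0.14})$ Borel cells of diameter at most $e^{-14\ell}$. For a cell $D$, the variable $Y_i=\nu_i'(D)-\nu_i(D)$ is $\mathcal F_{i+2k}$-measurable, $|Y_i|\le1$, and $\mathbb E[Y_i|\mathcal F_{i+k}]=0$. Along each residue class modulo $k$, these variables are martingale differences. Azuma's inequality gives, for large $n$,
\[
\mu\Big\{\Big|\sum_{0\le i<n}Y_i\Big|>n^{2/3}\Big\}\le2k\exp\Big(-\frac{n^{1/3}}{4k}\Big).
\]
Since $k=O(\log n)$, we may take a union bound over the cells and apply the Borel--Cantelli lemma. Thus, for a.e.\ $x$ and uniformly over all unions $U$ of cells,
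\begin{equation}\label{E:cells}
\sum_i\nu_i'(U)=\sum_i\nu_i(U)+o(n).
\end{equation}

Since $\xi_j(x)\subset W^j(x)$, the functions $\phi_t(x)=\mu^j_x\{y:|f^{-t}y-f^{-t}x|>e^{-3\lambda_jt/4}\}$ tend to $0$ a.e. By Lemma \ref{L:average} with $t=2k$, the masses that the $\nu_i'$ put outside the balls $B(x_i,e^{-14\ell})$ add up to $o(n)$. Let $U$ be the union of the cells at distance at most $e^{-14\ell}$ from $Z$. Then $U\subset Z^+$ and $\#\{i:x_i\in Z\}\le\sum_i\nu_i'(U)+o(n)$. Now apply (\ref{E:cells}).
\end{proof}

For $\lambda_j<0$, the lemma holds with $k=\lfloor12\ell/|\lambda_j|\rfloor$ and $\nu_i=(f^k)_*\mu^j_{x_{i-k}}$. The proof is the same, with the indices $0,\ldots,n-1$ read in reverse order.

\section{Proof of Proposition \ref{P:visible}}\label{A:visible}

It suffices to treat $\lambda_j>0$. The space $F_j(x)$ is the range of the matrix $\int\pi_x\pi_x^\top(1+|\pi_x|^2)^{-1}d\mu^j_x$, so it is measurable.

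The conditional entropy in (F2) is finite, so the atom $(f^{-1}\xi_j)(x)$ has positive $\mu^j_x$-measure for a.e.\ $x$. The measure $\mu^j_{fx}$ is the image under $f$ of the normalized restriction of $\mu^j_x$ to this atom. By Lemma \ref{L:linear}(1), $F_j(fx)\subset Df(x)F_j(x)$. Thus $\dim F_j$ does not increase along orbits. By invariance and ergodicity it is a.e.\ constant, and the inclusion is an equality.

Suppose $q_j=0$. By Lemma \ref{L:linear}(2), $\mu^j_x$ is carried by $W^{j-1}(x)$. If $j=1$, it is a point mass and $\gamma_1=0$. If $j\geq2$, then by (F2) almost every point of this leaf lies in an atom of $\xi_{j-1}$ with nonempty interior in the leaf. There are only countably many such atoms. Hence $\mu_x^j$ is a countable convex combination of measures $\mu_y^{j-1}$, and it is carried by a set of Hausdorff dimension $\delta_{j-1}$. So $\delta_j\le\delta_{j-1}$, that is, $\gamma_j=0$. This proves the second assertion.

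For the last assertion we show that
\begin{equation}\label{E:dimension}
\delta_j\le D:=d_1+\cdots+d_{j-1}+q_j .
\end{equation}
This is enough, because an SRB measure has $\delta_j=d_1+\cdots+d_j$. Let $\nu$ be the restriction of a typical conditional measure to an embedded open piece of its leaf of positive measure. Fix $\eta>0$. By (F3), there is a set $\Gamma$ with $\nu(\Gamma)>0$ such that $\nu(B(y,s))\le s^{\delta_j-\eta}$ for all $y\in\Gamma$ and all $s\le s_0$. At a typical density point $x$ of $\Gamma$, we have $\nu(\Gamma\cap B(x,s))\ge s^{\delta_j+\eta}$ for small $s$.

By Lemma \ref{L:linear}(3), $\nu$-almost all of $B(x,s)$ lies within $C(x)s^2$ of the $D$-dimensional plane $x+E_1(x)+\cdots+E_{j-1}(x)+F_j(x)$. It is therefore covered by $O(s^{-D})$ balls of radius $s^2$. Each such ball that meets $\Gamma$ has mass at most $(2s^2)^{\delta_j-\eta}$. Hence
\[
s^{\delta_j+\eta}=O\big(s^{-D+2\delta_j-2\eta}\big)\qquad\text{as }s\to0 .
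\]
Thus $\delta_j\le D+3\eta$, and (\ref{E:dimension}) follows.\qed

\section{Proof of Theorem \ref{T:variance}}\label{A:variance}

Fix $j$ with $q_j\ge1$. We treat $\lambda:=\lambda_j>0$; for a negative exponent, reverse time as explained after Lemma \ref{L:resample}. Let $k$ and $\nu_i$ be as in that lemma, and put
\[
\sigma:=\min\{(\lambda_j'-\lambda)/4,\ \lambda/100\}.
\]
Fix $a$ and $b$. All bounds below are uniform in these two parameters.

\underline{Step 1: one plane in each cube.} Partition $\R^p$ by a grid of cubes of side $\epsilon/\sqrt p$. Since $\epsilon\ge e^{-11\ell}$, averaging over translations gives a grid for which all but $O(ne^{-\ell/2})$ indices $i<n$ satisfy:
\begin{itemize}
\item[(a)] $x_i$ is at distance more than $2e^{-11.5\ell}$ from the boundary of its cube $D(i)$.
\end{itemize}
Suppose a cube $D$ contains $n_D\ge1$ of the points $x_0,\ldots,x_{n-1}$, and let $\Sigma_D$ be their centered covariance matrix. Let $V_D$ be the affine subspace through their mean that is spanned by the eigenvectors of $\Sigma_D$ with eigenvalues at least $e^{-28\ell}$. Put
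\[
Z:=\bigcup_{D:\,n_D\geq1}\{y\in M\cap D:\dist(y,V_D)\le e^{-13\ell}\}.
\]
The mean squared distance from the points in $D$ to $V_D$ is at most $pe^{-28\ell}$. So all but $pne^{-2\ell}$ indices satisfy:
\begin{itemize}
\item[(b)] $x_i\in Z$.
\end{itemize}
Let $N_i$ be the number of $0\le t<n$ with $|x_t-x_i|\le\epsilon$. Every point is within $\epsilon$ of boundedly many cubes, so $\sum_iN_i/n_{D(i)}=O(n)$. Hence all but $O(ne^{-\ell})$ indices satisfy:
\begin{itemize}
\item[(c)] $N_i\le e^\ell n_{D(i)}$.
\end{itemize}

We have $D(i)\subset B(x_i,\epsilon)$, so (c) gives $\Sigma_{D(i)}\preceq e^\ell C$. A unit vector $v\perp S(i,a,b)$ therefore has $v^\top\Sigma_{D(i)}v\le e^{\ell}c\le e^{-29\ell}$. Its projection onto the direction space of $V_{D(i)}$ thus has length at most $e^{-\ell/2}$. Equivalently,
\begin{equation}\label{E:VinS}
\text{every unit vector parallel to $V_{D(i)}$ is within $e^{-\ell/2}$ of $S(i,a,b)$.}
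\end{equation}

\underline{Step 2: a uniform set.} Fix $\eta>0$. There are $\kappa>0$, $t_0$ and a set $\Gamma$ with $\mu(\Gamma)>1-\eta$ such that for all $x'\in\Gamma$ and $t\ge t_0$:
\begin{itemize}
\item[(i)] $e^{-(\lambda+\sigma)t}\le|Df^{-t}(x')u|\le e^{-(\lambda-\sigma)t}$ for all unit $u\in E_j(x')$;
\item[(ii)] $\mu^j_{x'}\{y:|\langle u,\pi_{x'}(y)\rangle|\ge\kappa,\ |\pi_{x'}(y)|\le1/\kappa\}\ge2\kappa$ for all unit $u\in F_j(x')$;
\item[(iii)] $\mu^j_{x'}\{y:|f^{-t}y-f^{-t}x'-Df^{-t}(x')\pi_{x'}(y)|>e^{-(\lambda+3\sigma)t}\}\le\kappa$.
\end{itemize}
Indeed, at a.e.\ $x'$, property (ii) holds for all small $\kappa$, by the minimality of $F_j(x')$ and the compactness of its unit sphere. For fixed $\kappa$, properties (i) and (iii) hold for all large $t$, by (\ref{E:oseledets}) and (\ref{E:pi}).

By (b) and Lemma \ref{L:resample}, $\sum_i\nu_i(M\setminus Z^+)=o(n)$. Together with the ergodic theorem, this shows that for a.e.\ $x$ all but $\eta n+o(n)$ indices satisfy (a)--(c) and:
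\begin{itemize}
\item[(d)] $x_{i+k}\in\Gamma$ and $\nu_i(M\setminus Z^+)<\kappa$.
\end{itemize}

\underline{Step 3: the plane contains $F_j$.} Take such an index $i$, with $n$ large. Put $x'=x_{i+k}$ and $B=Df^{-k}(x')$. Let $v$ be a unit vector orthogonal to $V_{D(i)}$, and let $\alpha$ be the norm of the functional $u\mapsto\langle v,Bu\rangle$ on $F_j(x')$. By (ii), (iii) and (d), there is a point $y$ such that $y':=f^{-k}y$ lies in $Z^+$ and
\[
|\langle v,B\pi_{x'}(y)\rangle|\ge\kappa\alpha,\qquad|\pi_{x'}(y)|\le\kappa^{-1},\qquad|y'-x_i-B\pi_{x'}(y)|\le e^{-(\lambda+3\sigma)k}.
\]
Since $(\lambda-\sigma)k\ge11.88\ell-O(1)$, property (i) gives $|y'-x_i|\le e^{-11.5\ell}$.

Some point of $Z$ is within $e^{-13\ell}$ of $y'$, and by (a) it lies in $D(i)$. This point and $x_i$ are both within $e^{-13\ell}$ of $V_{D(i)}$. Hence $|\langle v,y'-x_i\rangle|\le3e^{-13\ell}$. As $(\lambda+3\sigma)k\le13\ell$, we obtain
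\[
\kappa\alpha\le4e^{-(\lambda+3\sigma)k}.
\]
By (i) and the identity $BF_j(x')=F_j(x_i)$, every unit $u\in F_j(x_i)$ satisfies $|\langle v,u\rangle|\le4\kappa^{-1}e^{-2\sigma k}$. This holds for every such $v$, so (\ref{E:VinS}) gives, for large $n$,
\[
\dist(u,S(i,a,b))\le4\kappa^{-1}e^{-2\sigma k}+e^{-\ell/2}\le e^{-\sigma\ell/\lambda}.
\]
The last bound does not depend on $\eta$. Let $\eta\to0$ along a sequence, and take for $\beta$ the least of the numbers $\sigma/|\lambda_j|$ over all $j$ with $q_j\geq1$.\qed

\section{Proof of Theorem \ref{T:bias}}\label{A:bias}

Put $\tau=e^{-36\ell}$, $w=\lceil2L\log K\rceil+1$ and $g'=\sqrt{Lg}$. Thus $w=o(g')$ and $g'=o(g)$. For real $\alpha$, define
\[
N_i(\alpha):=\sum_t1,\qquad R_i(\alpha):=\sum_t\big[(x_t-x_i)(x_t-x_i)^\top+\tau I\big],
\]
where both sums run over $0\le t<n$ with $|x_t-x_i|\le e^{-\alpha}$. Both are nonincreasing in $\alpha$, and $R_i(a)=N_i(a)(C+\tau I)$.

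\underline{Step 1: regular triples.} We claim that most triples satisfy:
\begin{itemize}
\item[(R1)] $N_i(12\ell)\ge ne^{-12p\ell}$;
\item[(R2)] $R_i(a-w)\preceq e^{g'}R_i(a+w)$ and $N_i(a-w)\le e^{g'}N_i(a+w)$;
\item[(R3)] $C$ has no eigenvalue in $[ce^{-g},ce^g]$;
\item[(R4)] $i+2L\le n$, and no index in $[i,i+2L]$ is corrupted.
\end{itemize}
Partition $M$ into $O(e^{12d\ell})$ sets of diameter at most $e^{-12\ell}$. Since $d<p$, condition (R1) fails for $O(ne^{-12\ell})$ indices.

Under (R1), the nonincreasing function $\psi=\log\det R_i+\log N_i$ satisfies $\psi(9\ell)-\psi(12\ell)=O(\ell)$. Hence $\sum_a[\psi(a-w)-\psi(a+w)]=O(w\ell)$, and a summand exceeds $g'$ only for a proportion $O(w/g')$ of the values of $a$. If $A\succeq B\succ0$ and $\det A\le e^{g'}\det B$, then $A\preceq e^{g'}B$. This gives (R2).

For fixed $(i,a)$, condition (R3) fails for at most $p(2g+1)=o(\ell)$ values of $b$. Finally, (R4) fails for $O(L\sqrt n)$ indices. The claim follows.

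\underline{Step 2: transport of the covariance matrix.} Fix a triple satisfying (R1)--(R4), and fix $0\le k<2L$. Write $J^k=J^k(x_i)$, and let $N$ and $\hat C$ be the quantities in Proposition \ref{P:fit} at time $i+k$. Call an index $t\in[-k,n)$ \emph{usable} if $0\le t<n-k$ and neither $t+k$ nor $t+k+1$ is corrupted. At most $3\sqrt n$ indices are not usable. For usable $t$ and large $n$, the Lipschitz bounds give
\begin{equation}\label{E:nested}
|x_t-x_i|\le e^{-a-w}\ \Longrightarrow\ t+k\in\mathcal N_{i+k}\ \Longrightarrow\ |x_t-x_i|\le e^{-a+w}.
\end{equation}
When the last inequality holds, (\ref{E:taylor}) and (\ref{E:taylork}), together with $a>10\ell$ and $L=o(\ell)$, give
\begin{align}
|z_{t+k}-z_{i+k}-J^k(x_t-x_i)|&\le e^{-19\ell},\label{E:lin1}\\
|z_{t+k+1}-z_{i+k+1}-J(x_{i+k})(z_{t+k}-z_{i+k})|&\le e^{-19\ell}.\label{E:lin2}
\end{align}

Let $v$ be a unit vector and $u=(J^k)^\top v$, so that $K^{-2L}\le|u|\le K^{2L}$. Since $e^{-38\ell}\le\tau$, (\ref{E:lin1}) shows that the two numbers
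\[
\langle v,z_{t+k}-z_{i+k}\rangle^2+\tau\qquad\text{and}\qquad\langle u,x_t-x_i\rangle^2+\tau|u|^2
\]
agree up to a factor $e^{O(L)}$. Summing over $t$ and using (\ref{E:nested}), we get
\[
e^{-O(L)}u^\top R_i(a+w)u-O(\sqrt n)\le N\,v^\top(\hat C+\tau I)v\le e^{O(L)}u^\top R_i(a-w)u+O(\sqrt n).
\]
Similarly, $N_i(a+w)-3\sqrt n\le N\le N_i(a-w)+3\sqrt n$.

By (R1), Assumption \ref{As:data} and $p\ge2$, we have $N_i(a+w)\ge n^{0.88}$, $\tau\ge n^{-0.18}$ and $e^{O(L)}=n^{o(1)}$. So the terms $O(\sqrt n)$ are negligible, and (R2) yields
\begin{equation}\label{E:transport}
e^{-o(g)}J^k(C+\tau I)(J^k)^\top\preceq\hat C+\tau I\preceq e^{o(g)}J^k(C+\tau I)(J^k)^\top .
\end{equation}

\underline{Step 3: the fitted matrix.} Note that $\tau\le ce^{-g}$. By (R3), (\ref{E:transport}) and the min-max principle, $\hat C$ has $\dim S$ eigenvalues that are at least $ce^{g-o(g)}$, and its other eigenvalues are at most $ce^{-g+o(g)}$. Let $\hat S$ be spanned by the eigenvectors of the first group. Then
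\begin{equation}\label{E:soft}
\|\hat C(\hat C+cI)^{-1}-P_{\hat S}\|\le e^{-g+o(g)} .
\end{equation}
For a unit vector $v\perp\hat S$ and $u=(J^k)^\top v$, (\ref{E:transport}) gives $ce^g|P_Su|^2\le u^\top Cu\le ce^{-g+o(g)}$. Hence $\|(I-P_{\hat S})J^kP_S\|\le e^{-g+o(g)}$. Since the dimensions agree and $\|(J^k)^{-1}\|\le K^{2L}$,
\begin{equation}\label{E:hard}
\gap(\hat S,J^kS)\le e^{-g+o(g)} .
\end{equation}
Finally, (\ref{E:lin2}) gives
\[
\|G_{i+k}'-J(x_{i+k})G_{i+k}\|_F^2\le Ne^{-38\ell}+O(\sqrt n)\le2Ne^{-38\ell},
\]
because $N\ge\frac12n^{0.88}$ and $e^{-38\ell}\ge n^{-0.19}$. As $c\ge e^{-31\ell}$, the error in Proposition \ref{P:fit} is at most $e^{-3\ell}$. Together with (\ref{E:soft}) and (\ref{E:hard}), this proves the theorem.\qed

\section{Proofs of Theorem \ref{T:main} and Corollary \ref{C:main}}\label{A:main}

\subsection{Proof of Theorem \ref{T:main}}

Take $L=\lceil(m^2\ell)^{1/3}\rceil$ and $g=(m\ell^2)^{1/3}$, so that $m=o(L)$, $L=o(g)$ and $g=o(\ell)$. By (\ref{E:oseledets}), the functions
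\[
\phi_t(x)=\min\Big\{1,\ \frac1t\max_{0\le k\le t}\log\max\big\{\|\Theta_{x,k}\|,\|\Theta_{x,k}^{-1}\|\big\}\Big\}
\]
tend to $0$ a.e. By Lemma \ref{L:average} and Markov's inequality, for a.e.\ $x$ there is a sequence $\eta_n\to0$ such that all but $o(n)$ indices $i<n$ satisfy $\phi_L(x_i)\le\eta_n$ and $\phi_m(x_i)\le\eta_n$. Call these indices \emph{tempered}.

Most triples $(i,a,b)$ have a tempered index $i$ and satisfy the conclusions of Theorems \ref{T:variance} and \ref{T:bias}. Fix such a triple, and let $S=S(i,a,b)$. Since $\|\Theta_{x_i}^{-1}\|\le e^{o(L)}$, every unit vector of $F=\bigoplus_jF_j(x_i)$ is within $e^{-\beta\ell+o(L)}$ of $S$. By (\ref{E:tangent}) and Lemma \ref{L:sandwich}, there is a subspace $S'$ with
\[
F\subset S'\subset T_{x_i}M,\qquad\gap(S,S')\le e^{-\beta\ell/2}.
\]

Fix $\zeta\in(0,1)$, and apply Lemma \ref{L:flow} to $\Theta_{x_i}^{-1}S'$ with $R=\zeta L$. Note that
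\[
J^k(x_i)S'=\Theta_{x_i,k}\,e^{k\Lambda}\,\Theta_{x_i}^{-1}S' .
\]
By (\ref{E:cond}), for large $n$ and all but $C_0\zeta L$ values of $k\in[0,L)$, there is a subspace $S''=\bigoplus_jS_j''$ with
\[
S_j''\subset E_j(x_{i+k}),\qquad p_j:=\dim S_j''\ge q_j,\qquad\gap(J^k(x_i)S,S'')\le e^{-\zeta L/2}.
\]

Fix such a $k$, and write $Q_s$ for the orthogonal projection onto $J^s(x_i)S$. We have $Q_{s+1}J(x_{i+s})Q_s=J(x_{i+s})Q_s$. So the product of the matrices $J(x_{i+s})Q_s$ over $k\le s<k+m$ equals $J^m(x_{i+k})Q_k$. Theorem \ref{T:bias} now gives, for large $n$,
\begin{equation}\label{E:product}
\begin{split}
\big\|A_{i+k+m-1}\cdots A_{i+k}-J^m(x_{i+k})P_{S''}\big\|
&\le m(K+1)^me^{-g/2}+K^me^{-\zeta L/2}\\
&\le e^{-\zeta L/3}.
\end{split}
\end{equation}

Suppose that $i+k$ is also tempered. Then $Df^m(x_{i+k})=\Theta_{x_{i+k},m}\,e^{m\Lambda}\,\Theta_{x_{i+k}}^{-1}$, where the two outer factors and their inverses have norm at most $e^{o(m)}$. The space $\Theta_{x_{i+k}}^{-1}S''$ is a sum of subspaces of the $H_j$ of dimensions $p_j$. Hence $J^m(x_{i+k})P_{S''}$ has $p_j$ singular values equal to $e^{m\lambda_j+o(m)}$ for each $j$, and its other singular values vanish. By (\ref{E:product}), Weyl's inequality and $|s^{1/m}-s'^{1/m}|\le|s-s'|^{1/m}$,
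\[
\dist\big(\chi(i+k,a,b),\mathcal A\big)\le o(1)+\sqrt p\,e^{-\zeta L/(3m)}=o(1).
\]

If $(i,a,b)\in\Omega_n$ and $k\in[0,L)$ are drawn uniformly, the law of $(i+k,a,b)$ is within $O(L/n)$ of the uniform law on $\Omega_n$ in total variation. So for each $\eta>0$, the proportion of triples with $\dist(\chi(\omega),\mathcal A)>\eta$ is at most $C_0\zeta+o(1)$. Since $\zeta$ is arbitrary, the first assertion follows.

It remains to analyze the vote. We have $|\mathcal A|\le\prod_j(d_j+1)\le2^d\le2^{p-1}$. So for large $n$, some admissible vector is within $\eta$ of $\chi(\omega)$ for more than $2^{-p}|\Omega_n|$ triples. The least radius in step (4) of the algorithm is therefore at most $2\eta$. The corresponding ball around $\hat\chi_n$ contains a proportion at least $2^{-p}$ of the vectors, so it contains one that is within $\eta$ of $\mathcal A$. Hence $\dist(\hat\chi_n,\mathcal A)\le3\eta$.\qed

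\subsection{Proof of Corollary \ref{C:main}}

If $\mu$ is SRB, Proposition \ref{P:visible} shows that all admissible vectors have the same entries greater than $1$, namely the numbers $e^{\lambda_{(l)}}$ with $\lambda_{(l)}>0$. This and Pesin's formula give (1).

For (2), it suffices to check that $q_j=d_j$ for all $j$, since $\mathcal A$ is then a single point. In the second case this follows from Proposition \ref{P:visible}. The first case reduces to the second: when $h>0$, (F3) applied to $f$ and $f^{-1}$ gives a positive and a negative exponent that carry entropy. In the third case, Pesin's formula \cite{Pesin} holds for both $f$ and $f^{-1}$, so $\mu$ is SRB for both.

For the last assertion, let $x$ satisfy Theorem \ref{T:main}, and let $y$ lie on its stable manifold. Then $|f^ty-f^tx|\le e^{-20\ell}$ for all but $O(\log n)$ indices $t\geq0$. So the data $z_t=f^ty$ satisfy Assumption \ref{As:data} for the orbit of $x$. The null sets excluded in the proofs above depend only on the true orbit and not on the data, so the conclusions hold for $z_t$. For an SRB measure without zero exponents, the stable manifolds through any set of full measure cover a set of positive volume \cite{PS}.\qed

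\end{document}
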